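\documentclass{article}
\usepackage{hyperref}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\Trop}{Trop}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\title{$\mathcal{X}$-variables in Classical Types via a Tropical Specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sherman-Bennett proved that the $\X$-variables of a seed pattern of classical type over the universal semifield correspond bijectively to the quadrilaterals, with a chosen diagonal, in triangulations of a marked polygon. We give a short proof that treats types $A$, $B$, $C$ and $D$ together. We specialize to one tropical semifield, where each $\X$-variable becomes a monomial that lists the sides of its quadrilateral. Only the tags in type $D$ are lost, and a single mutation recovers them.
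\end{abstract}

\section{Introduction}

A seed of a cluster algebra \cite{FZ1} carries cluster variables and coefficients. The coefficients, or $\X$-variables, lie in a semifield and have a mutation rule of their own \cite{FZ4}. Over the universal semifield they are the coordinates on the cluster $\X$-varieties of Fock and Goncharov \cite{FG}. In classical types the seeds are indexed by triangulations of a marked polygon \cite{FZ2, FST}, so each arc of each triangulation carries an $\X$-variable. It is natural to ask when two of these are equal.

Sherman-Bennett \cite{SB} answered this question, extending work of Parker and Scherlis in type $A$. Her proof uses four realizations of cluster algebras by Pl\"ucker coordinates and their variants. In each one she lists the $\X$-variables and separates them by evaluating at chosen matrices. Cao, Keller and Qin \cite{CKQ} later proved that in every type the $\X$-variables parametrize exchange pairs, using local factorization in upper cluster algebras and $F$-polynomials. Cao, Gyoda and Yurikusa \cite{CGY} give a short argument that an $\X$-variable determines the cluster variable in the same position. Its inputs are the factoriality of upper cluster algebras with principal coefficients \cite{GHK} and the irreducibility of cluster variables \cite{GLS}.

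We give an elementary proof of Sherman-Bennett's theorem.

\begin{thm}[{\cite[Theorem 1.1]{SB}}]\label{main}
Let $Z\in\{A,B,C,D\}$, and let $\bP$ be the marked polygon of type $Z_n$. Suppose that $\mc S$ is an $\X$-seed pattern of type $Z_n$ over the universal semifield and has an algebraically independent $\X$-cluster. Then there is a bijection from the quadrilaterals with a chosen diagonal in triangulations of $\bP$ to the $\X$-variables of $\mc S$.
\end{thm}

Apart from the correspondence between triangulations and seeds, which is needed to define the map, we use only the mutation rule. In particular we need no coordinate rings, $F$-polynomials or factoriality theorems. We weight the edge $[i,j]$ of $\bP$ by a tropical monomial $a_{ij}$ in such a way that
\[
a_{ik}=a_{ij}\oplus a_{jk}\qquad (i<j<k).
\]
This one rule gives the exchange relations of all four types. The weights are also multiplicatively independent, by triangularity, so the sides of a quadrilateral can be read from its specialized $\X$-variable.

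The plan of proving that the map is well defined and then testing injectivity on a specialization is that of \cite{SB}, as is the argument for Proposition \ref{surjection}. Lemma \ref{hat} is due to Fomin and Zelevinsky, and the exponents in our monomials are related to Thurston's shear coordinates (Remark \ref{shear}). What we add is the choice of specialization and the uniform argument of Section \ref{sec:proof}. We also recover the following counts from \cite{SB}, and show that they are attained over a tropical semifield (Corollary \ref{tropical}).

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Type & $A_n$ & $B_n, C_n$ & $D_n$\\ \hline
$|\X(\mc S)|$ & $2\binom{n+3}{4}$ & $\frac13 n(n+1)(n^2+2)$ & $\frac13 n(n-1)(n^2+4n-6)$\\ \hline
\end{tabular}
\end{center}

\section{Seed Patterns}

\subsection{Seeds and Mutation}

A \emph{semifield} is a multiplicative abelian group $\PP$ with a commutative, associative addition $\oplus$ over which multiplication distributes. We need two examples. The \emph{tropical semifield} $\Trop(t_1,\dots,t_k)$ is the group of Laurent monomials in the $t_i$, where $\oplus$ takes the minimum of each exponent. The \emph{universal semifield} $\QQ_{sf}(z_1,\dots,z_k)$ consists of the rational functions in independent variables $z_i$ that have subtraction-free expressions. Any assignment of elements of a semifield $\PP$ to the $z_i$ extends to a homomorphism $\QQ_{sf}(z_1,\dots,z_k)\to\PP$ \cite[Lemma 2.1.6]{BFZ}.

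An \emph{$\X$-seed} in $\PP$ consists of an \emph{$\X$-cluster} $(x_1,\dots,x_n)\in\PP^n$ and a skew-symmetrizable $n\times n$ integer matrix $B=(b_{ij})$. \emph{Mutation} in direction $k$ negates row $k$ and column $k$ of $B$, and adds $b_{ik}|b_{kj}|$ to $b_{ij}$ whenever $b_{ik}b_{kj}>0$. It replaces $x_k$ by $x_k^{-1}$, and replaces each other $x_j$ by
\begin{equation}\label{xmut}
x_j'=\begin{cases}
x_j\,(1\oplus x_k^{-1})^{-b_{kj}} & \text{if } b_{kj}\ge 0,\\
x_j\,(1\oplus x_k)^{-b_{kj}} & \text{if } b_{kj}\le 0.
\end{cases}
\end{equation}

\subsection{Seed Patterns and Specialization}

An \emph{$\X$-seed pattern} $\mc S$ is the family of seeds obtained from one seed by repeated mutation. We write $\X(\mc S)$ for the set of entries of its clusters. Semifield homomorphisms commute with mutation. Since mutation is an involution, all clusters of $\mc S$ generate the same subsemifield. Over the universal semifield, it follows that if one cluster is algebraically independent, then all are.

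The rule for mutating $B$ also applies to a matrix $\tilde B$ obtained by adding rows to $B$. This gives a standard source of $\X$-seed patterns, and we include the proof.

\begin{lem}[{cf. \cite[Proposition 3.9]{FZ4}}]\label{hat}
Attach an element $a_i\in\PP$ to each row of $\tilde B$, and put $\hat x_j=\prod_i a_i^{b_{ij}}$. Fix $k\le n$ and suppose that
\begin{equation}\label{exchange}
a_ka_k'=M^+\oplus M^-,\qquad\text{where } M^\pm=\prod_i a_i^{\max(\pm b_{ik},0)}.
\end{equation}
Then mutating $\tilde B$ at $k$ and replacing $a_k$ by $a_k'$ changes $(\hat x_1,\dots,\hat x_n)$ by mutation at $k$.
\end{lem}

\begin{proof}
Column $k$ is negated, so $\hat x_k=M^+/M^-$ is inverted. Let $j\ne k$ and $b=b_{kj}$. By the rule for matrix mutation, $\hat x_j$ is multiplied by $(a_ka_k'/M^+)^{-b}$ if $b\ge0$, and by $(a_ka_k'/M^-)^{-b}$ if $b\le 0$. By \eqref{exchange}, these are the factors in \eqref{xmut}.
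\end{proof}

\section{Finite Type Seed Patterns}

A pattern has \emph{type $Z_n$} if, for one of its matrices $B$, the matrix with diagonal entries $2$ and off-diagonal entries $-|b_{ij}|$ is a Cartan matrix of type $Z_n$. We recall the polygons of the classical types, in a notation common to all four.

\subsection{Triangulations for types $A$ and $D$}

In type $A_n$, the polygon $\bP$ has $m=n+3$ vertices, numbered $1,\dots,m$ clockwise. For $1\le i<j\le m$, let $[i,j]$ be the segment joining $i$ and $j$.

In type $D_n$, the polygon $\bP$ has a puncture and $m=n$ vertices, numbered clockwise by the integers modulo $m$. For $i<j<i+m$, let $[i,j]$ be the curve that can be deformed, avoiding the puncture, to the boundary path $i,i+1,\dots,j$. Each vertex $i$ is also joined to the puncture by two tagged \emph{radii}, the plain one $r_i$ and the notched one $\bar r_i$.

These curves are the \emph{edges} of $\bP$, and those that are not boundary segments are \emph{arcs}. Two arcs are compatible if they can be drawn without crossing, except that $r_i$ and $\bar r_j$ are compatible only when $i\equiv j \pmod m$. A \emph{triangulation} $T$ is a maximal set of pairwise compatible arcs. The edges of $T$ are its arcs and the boundary segments. Each $\gamma\in T$ can be replaced by exactly one other arc $\gamma'$, its \emph{flip}.

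If $T$ contains both $r_i$ and $\bar r_i$, we write $[i,i+m]$ for this pair, draw it as a loop at $i$ around the puncture, and discard the inside of the loop. Then $T$ cuts $\bP$ into triangles. For an edge $\delta$ and an arc $\gamma$ of $T$, let $b_{\delta\gamma}$ be the number of triangles in which $\delta$ immediately precedes $\gamma$ clockwise, minus the number in which it immediately follows $\gamma$. Here a loop stands for each of its two radii. This defines a matrix $\tilde B(T)$, and its rows indexed by arcs form $B(T)$.

\subsection{Triangulations for types $B$ and $C$}

Let $m=n+1$. In type $B_n$ we take the punctured $m$-gon with the involution that reverses all tags. In type $C_n$ we take the $2m$-gon with the half-turn. Triangulations are now required to be invariant, and ``edge'' and ``arc'' refer to orbits. The entry $b_{\delta\gamma}$ is the sum, over the members of $\delta$, of the entries in the column of one fixed member of $\gamma$.

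In type $C_n$, for $i<j\le i+m$, we write $[i,j]$ for the orbit of the segment from $i$ to $j$. Thus in both types $[i,i+m]$ is a single arc, either a pair of radii or a diameter. We call it a radius and also write it as $r_i=\bar r_i$. In types $B$, $C$ and $D$, adding $m$ to all indices does not change an edge.

\begin{thm}[{\cite[Section 12]{FZ2}, \cite{FST}, \cite[Chapter 5]{FWZ}}]\label{model}
Any two triangulations of $\bP$ are related by flips, and flipping $\gamma$ mutates $B(T)$ at $\gamma$. If $\mc S$ is an $\X$-seed pattern of type $Z_n$, one can attach to each triangulation $T$ a seed $((x_{T,\gamma})_{\gamma\in T},B(T))$ of $\mc S$ so that flips correspond to mutations. Up to relabeling, every seed of $\mc S$ arises in this way.
\end{thm}

Flips also mutate $\tilde B(T)$. Indeed, gluing a triangle to each boundary segment makes $\tilde B(T)$ a submatrix of the square matrix of a triangulation of a larger polygon of the same kind.

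\subsection{Quadrilaterals}

\begin{defn}
In types $A$ and $D$, the \emph{quadrilateral} $q_T(\gamma)$ of $\gamma\in T$ is formed by the other sides of the two triangles containing $\gamma$. There is one exception: if $\gamma$ is one of exactly two radii of $T$, then $q_T(\gamma)$ is the punctured digon containing them. In types $B$ and $C$ we pass to orbits. Let $\mc Q$ be the set of all pairs $(q_T(\gamma),\gamma)$.
\end{defn}

In type $D$, the quadrilateral in \cite{SB} also includes, in the exceptional case, the two other radii of the digon that are compatible with $\gamma$. These are determined by the digon and $\gamma$, so $\mc Q$ is the set of quadrilaterals with a chosen diagonal in Theorem \ref{main}.

\begin{lem}\label{list}
The table lists all quadrilaterals, with their diagonals $\gamma,\gamma'$ and the edges $\delta$ for which $b_{\delta\gamma}\neq0$.
\begin{center}
\setlength\tabcolsep{4pt}
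\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Row & Types & Indices & $\gamma$ & $\gamma'$ & $b_{\delta\gamma}>0$ & $b_{\delta\gamma}<0$\\ \hline
1 & $A,B,C,D$ & $i<j<k<l\le i+m$ & $[i,k]$ & $[j,l]$ & $[j,k],\ [i,l]$ & $[i,j],\ [k,l]$\\ \hline
2 & $B,C,D$ & $i<j<i+m$ & $r_i$ & $\bar r_j$ & $[j,i+m]$ & $[i,j]$\\ \hline
3 & $D$ & $i<j<k<i+m$ & $[i,k]$ & $r_j$ & $[j,k],\ r_i$ & $[i,j],\ r_k$\\ \hline
\end{tabular}
\end{center}
In type $A$ the indices lie in $\{1,\dots,m\}$. In type $D$, rows 2 and 3 also occur with all tags reversed. The nonzero entries are $\pm1$, except for the entry $2$ at $[i,i+m]$ in type $B$ and the entries $\pm2$ in row 2 in type $C$.
\end{lem}

\begin{proof}
Type $A$ is clear. In type $C$ a triangulation contains a diameter, since no triangle is centrally symmetric. The quadrilateral of the diameter is symmetric (row 2), and that of any other arc lies on one side of the diameter (row 1).

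A triangulation of a punctured polygon has at least two radii. An arc that is not a radius separates two triangles. It gives row 3 if one of them has the puncture as a corner, and row 1 otherwise. A radius gives row 3 if there are at least three radii, and row 2 if there are two. In every case the entries are read from the triangles containing $\gamma$.
\end{proof}

In row 2, choosing the diagonal $\gamma'$ amounts to choosing $\gamma$ for the indices $(j,i+m)$, with tags reversed. So in that row we always take the chosen diagonal to be $\gamma$.

\section{Dynkin type $\X$-seed patterns}

Let $\mc S$ be an $\X$-seed pattern of classical type.

\begin{prop}\label{surjection}
The rule $(q_T(\gamma),\gamma)\mapsto x_{T,\gamma}$ defines a surjection $f:\mc Q\to\X(\mc S)$.
\end{prop}

\begin{proof}
We need only check that $f$ is well defined. Suppose $T$ and $T'$ both contain $\gamma$ with quadrilateral $q$. The sides of $q$ cut off smaller polygons, each of which is ordinary, punctured or centrally symmetric. In each of these, the triangulations induced by $T$ and $T'$ are related by flips. In row 2 of type $D$ there are also two choices for the second radius in the digon, and they differ by one flip.

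None of these flips changes $(q,\gamma)$, and by Lemma \ref{list} each flipped arc $\delta$ has $b_{\delta\gamma}=0$. Hence $x_{T,\gamma}=x_{T',\gamma}$ by \eqref{xmut}.
\end{proof}

\begin{prop}\label{injection}
If $\mc S$ is as in Theorem \ref{main}, then $f$ is injective.
\end{prop}

The two propositions together give Theorem \ref{main}. We prove the second in Section \ref{sec:proof}.

\subsection{Quadrilateral counts}

Lemma \ref{list} gives $|\mc Q|=2\binom m4$ in type $A$. In the other types we choose $i$ modulo $m$ and then the remaining indices. Row 1 contributes $2m\binom m3$. Row 2 contributes $m(m-1)$ in types $B$ and $C$, and twice that in type $D$. Row 3 contributes $4m\binom{m-1}2$. The sums are the numbers in the introduction.

\section{Proof of Proposition \ref{injection}}\label{sec:proof}

\subsection{The specialization}

For $i<j\le i+m$, let $I_{ij}=\{i,i+1,\dots,j-1\}\subseteq\ZZ/m\ZZ$. Let $\mc I$ be the set of these cyclic intervals other than $\ZZ/m\ZZ$ itself. In the semifield $\PP=\Trop(t_E:E\in\mc I)$, define
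\[
a_{ij}=\prod_{E\in\mc I,\ E\supseteq I_{ij}}t_E .
\]
A set contains $I_{ik}$ exactly when it contains both $I_{ij}$ and $I_{jk}$, and no member of $\mc I$ contains $I_{i,i+m}$. Therefore
\begin{equation}\label{rule}
a_{ik}=a_{ij}\oplus a_{jk}\quad(i<j<k\le i+m),\qquad a_{i,i+m}=1.
\end{equation}
Give the edge $[i,j]$ the weight $a_{ij}$, and give every radius the weight $1$.

These weights satisfy \eqref{exchange} for every flip. In row 1, distributivity and \eqref{rule} give
\[
a_{ik}a_{jl}=(a_{ij}\oplus a_{jk})(a_{jk}\oplus a_{kl})
=a_{jk}(a_{ij}\oplus a_{jk}\oplus a_{kl})\oplus a_{ij}a_{kl}
=a_{jk}a_{il}\oplus a_{ij}a_{kl}.
\]
In row 2 the relation is $1=a_{j,i+m}^e\oplus a_{ij}^e$, where $e=2$ in type $C$ and $e=1$ otherwise. It follows from \eqref{rule} because $g^e\oplus h^e=(g\oplus h)^e$ in a tropical semifield. In row 3 the relation is \eqref{rule} itself.

By Lemma \ref{hat}, the monomials $\hat x_{T,\gamma}$ formed from these weights and $\tilde B(T)$ change by mutation under flips. Fix a triangulation $T_0$. Its $\X$-cluster is algebraically independent, so there is a homomorphism $\varphi$ from the semifield it generates to $\PP$ with $\varphi(x_{T_0,\gamma})=\hat x_{T_0,\gamma}$. Following flips, we get $\varphi(x_{T,\gamma})=\hat x_{T,\gamma}$ for all $T$. In rows 1, 2 and 3 respectively, this monomial is
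\begin{equation}\label{monomials}
\left(\frac{a_{jk}a_{il}}{a_{ij}a_{kl}}\right)^{\pm1},\qquad
\left(\frac{a_{j,i+m}}{a_{ij}}\right)^{e},\qquad
\left(\frac{a_{jk}}{a_{ij}}\right)^{\pm1},
\end{equation}
with the sign $+$ for the diagonal $\gamma$ of the table and $-$ for $\gamma'$.

\subsection{Recovering the quadrilateral}

The weights of the intervals in $\mc I$ are multiplicatively independent. To see this, consider a product of their integer powers, and let $I$ be minimal under inclusion among the intervals with nonzero exponent. Then $t_I$ occurs in the product with that same exponent.

So $\varphi(x_{T,\gamma})$ determines which intervals of $\mc I$ occur in \eqref{monomials}, and with which signs. There is no cancellation, since the intervals in each expression are distinct. They give the row and the indices (up to a common shift by $m$) as follows.
\begin{itemize}
\item Four intervals: row 1 with $l<i+m$. The longest is $I_{il}$, and the others divide it at $j$ and $k$.
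\item Three intervals: row 1 with $l=i+m$. The one whose sign differs from the other two is $I_{jk}$, and the others divide its complement at $i$.
\item Two intervals that cover $\ZZ/m\ZZ$: row 2. The one in the denominator is $I_{ij}$.
\item Two intervals that do not cover $\ZZ/m\ZZ$: row 3. Their union is $I_{ik}$, divided at $j$.
\end{itemize}
In rows 1 and 3, the sign of the exponent of $a_{jk}$ then tells us which diagonal was chosen. This proves the proposition in types $A$, $B$ and $C$. In type $D$ it determines the element of $\mc Q$ up to reversing the tags in row 2 or 3.

\subsection{Tags in type $D_n$}\label{sec:tags}

Let $i<k<i+m$, and take a triangulation $T$ with edges $r_i$, $\bar r_i$, $[i,k]$ and $[k,i+m]$. The two taggings of row 2 with indices $(i,k)$ have the variables $u=x_{T,r_i}$ and $\bar u=x_{T,\bar r_i}$. These lie in one algebraically independent cluster, so $u\ne\bar u$.

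For row 3 with indices $(i,j,k)$, choose $T$ to have the edges $[i,j]$ and $[j,k]$ as well, and put $y=x_{T,[i,k]}$. Flipping $\bar r_i$ to $r_k$ makes $[i,k]$ a diagonal of the plain quadrilateral. Flipping $r_i$ to $\bar r_k$ instead makes it a diagonal of the notched one. Both radii have entry $1$ in the column of $[i,k]$, so by \eqref{xmut} the two variables are
\[
\frac{y\,\bar u}{1+\bar u}\qquad\text{and}\qquad\frac{y\,u}{1+u}.
\]
They differ because $u\ne\bar u$. So do their inverses, which belong to the diagonals $r_j$ and $\bar r_j$. This completes the proof of Proposition \ref{injection}, and of Theorem \ref{main}. \qed

\section{Corollaries and Remarks}

With principal coefficients the number of $\X$-variables is only quadratic in $n$ (see \cite[Section 1]{SB}). The proof above shows that other tropical coefficients lose nothing.

\begin{cor}\label{tropical}
In each classical type there is an $\X$-seed pattern over a tropical semifield for which $f$ is a bijection.
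\end{cor}

\begin{proof}
In types $A$, $B$ and $C$, take $\varphi(\mc S)$. In type $D$, each pair of variables considered in Section \ref{sec:tags} is separated by the homomorphism to $\Trop(t)$ that sends $u$ to $t$ and the rest of the cluster of $T$ to $1$. Combine $\varphi$ with these finitely many homomorphisms, noting that a finite product of tropical semifields is tropical.
\end{proof}

\begin{rmk}\label{shear}
The rule \eqref{rule} is the tropical form of $z_k-z_i=(z_j-z_i)+(z_k-z_j)$, so the first expression in \eqref{monomials} is a tropical cross-ratio. The variable $t_E$ records the degeneration in which the vertices along $E$ collide. In types $A$ and $D$, the exponent of $t_E$ in $\hat x_{T,\gamma}$ is, up to sign, the shear coordinate of a curve that cuts off those vertices. That shear coordinates obey tropical mutation is well known \cite{FGdual, FT}. We have not used this fact, since the check following \eqref{rule} is shorter and also covers types $B$ and $C$.
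\end{rmk}

Our argument depends on the polygon models, so it says nothing about the exceptional types. For those, and for arbitrary exchange matrices, see \cite{CKQ, CGY}.

\end{document}
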